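\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title{The maximal rank for Segre-Veronese embeddings of $\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

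\begin{abstract}
We determine the maximal partially symmetric rank in $\Sym^a\CC^2\otimes\Sym^b\CC^2$ for all $a$ and $b$, and show that it is attained by a monomial. The proof attaches to a tensor a rank two bundle on an apolar curve, and shows that high rank forces this bundle to be very unstable. As a special case, we obtain the sharp number of powers of isotropic linear forms needed to express every harmonic form of given degree in four variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X\subset\PP^N$ be a non-degenerate projective variety. The \textit{rank} of a point of $\PP^N$ is the least number of points of $X$ whose span contains it. For Veronese and Segre varieties, this is the Waring rank of a form and the rank of a tensor. The rank of a general point is governed by the dimensions of secant varieties, and is known in many cases. Special points can have larger rank, and the maximal rank is much less understood. Its value is classical for matrices, pencils of matrices and binary forms. We refer to~\cite{Guide} for a survey.

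In this paper $X$ is $\PP^1\times\PP^1$, embedded by $\oO(a,b)$. The rank $\rk F$ of a tensor $F\in\Sym^a\CC^2\otimes\Sym^b\CC^2$ is then the least $r$ such that
\begin{align*}
F=\sum_{i=1}^r v_i^{\otimes a}\otimes w_i^{\otimes b},\qquad v_i,w_i\in\CC^2.
\end{align*}
The generic rank was found by Catalisano-Geramita-Gimigliano~\cite{CGG}. For $a,b\ge3$ it equals $\lceil(a+1)(b+1)/3\rceil$. We consider the other half of Waring's problem for these surfaces.

\begin{question}\label{quest}
What is the largest rank $r_{\max}(a,b)$ of a tensor in $\Sym^a\CC^2\otimes\Sym^b\CC^2$?
\end{question}

\subsection{Main result}
For $a,b\ge2$, we set
\begin{align*}
\rho(a,b):=\begin{cases}a(b+2)/2,& b\text{ even},\\ a(b+1)/2+2,& b\text{ odd}.\end{cases}
\end{align*}

\begin{thm}\emph{(Proposition~\ref{prop:lower}, Theorem~\ref{thm:upper})}\label{thm:intro}
For all $a,b\ge2$, we have
\begin{align*}
r_{\max}(a,b)=\max\{\rho(a,b),\rho(b,a)\}.
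\end{align*}
The maximum is attained by $v_0^{a-1}v_1\otimes w_0^{\lceil b/2\rceil}w_1^{\lfloor b/2\rfloor}$, or by the analogous monomial with the roles of the two factors exchanged. Here $v_0,v_1$ and $w_0,w_1$ are bases of $\CC^2$.
\end{thm}

The remaining case $r_{\max}(a,1)=a+1$ is easy (cf.~Remark~\ref{rmk:scroll}), so this answers Question~\ref{quest} in every bidegree. The case $a=b$ is a statement about harmonic forms in four variables (cf.~Corollary~\ref{cor:harmonic}).

\subsection{Related works}
Blekherman-Teitler~\cite{BT} showed that the maximal rank is at most twice the generic rank. In our situation this gives a bound of order $2ab/3$, as noted by Ballico-Bernardi-Christandl-Gesmundo~\cite{BBCG}. Recently Buczy\'nski-Micha{\l}ek~\cite{BM} showed that a decomposition of zero with surjective differential bounds the rank of every point, and used this to find the asymptotic maximal rank of three-way tensors. One can apply their criterion to $\lfloor b/2\rfloor+1$ lines of one ruling with $a+2$ points on each. This gives $r_{\max}(a,b)\le(a+2)(\lfloor b/2\rfloor+1)$, which has the correct leading term but is too large by a linear term.

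In the other direction, ranks of particular monomials were studied in~\cite{CF}, \cite{BBCG}, \cite{Gal}. The results of Ga{\l}\k{a}zka~\cite{Gal} contain the inequality $r_{\max}(a,b)\ge\rho(a,b)$ for even $b$, and Chen-Friedland~\cite{CF} treat $a=b=3$. The main content of Theorem~\ref{thm:intro} is the upper bound. For the analogous problem on $\PP^2$, bounds which agree in the leading term were obtained by Buczy\'nski-Teitler~\cite{BuT} and De Paris~\cite{DP1}, \cite{DP2}.

Ranks with respect to linearly normal curves were studied by Ballico-Bernardi~\cite{BB1}. Our treatment of curves uses the dictionary between secant spaces and subbundles of rank two extensions, as in Lange-Narasimhan~\cite{LN}, and a deformation argument familiar from Raynaud~\cite{Ray} and Green-Lazarsfeld~\cite{GL}. On the surface we use Bogomolov's theorem~\cite{Bog} in the manner of Reider~\cite{Rei}. The device of splitting a tensor along the components of an apolar curve appears in~\cite{DP1}, \cite{BBCG}.

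\subsection{Ideas behind the proof of Theorem~\ref{thm:intro}}
We first show that every tensor $F$ lies in the span of an integral curve $\Gamma$ of bidegree close to $(a/2,b/2)$. By Serre duality, $F$ defines an extension
\begin{align*}
0\to\omega_\Gamma(-a,-b)\to\eE\to\oO_\Gamma\to0,
\end{align*}
and decompositions of $F$ along $\Gamma$ come from sub line bundles of $\eE$. We show that either $\eE$ has enough sub line bundles to give the desired bound, or it has a destabilizing subsheaf whose quotient is very negative. The curve $\Gamma$ may be forced to be singular, so we work with torsion free sheaves.

In the second case, the destabilizing subsheaf is the ideal of a finite scheme $Z$ which spans $F$, and whose length is at most linear in $a$ and $b$. We then lower the bidegree of the curve through $Z$. This either gives the bound, or stops because a large part of $Z$ lies on a rational curve or on two lines. In that situation we split off this part, and estimate the rest directly.

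\subsection{Plan of the paper}
In Section~\ref{sec:finite}, we collect results on finite subschemes of $\PP^1\times\PP^1$ and prove the lower bound. In Section~\ref{sec:curve}, we study ranks with respect to integral curves. In Section~\ref{sec:apolar}, we construct the curve $\Gamma$ and the scheme $Z$. In Section~\ref{sec:upper}, we prove the upper bound.

\subsection{Notation and convention}
We work over $\CC$. We put $S=\PP^1\times\PP^1$ and identify $\Pic S$ with $\mathbb{Z}^2$, ordered componentwise, so that $(\alpha,\beta)\cdot(\alpha',\beta')=\alpha\beta'+\alpha'\beta$. Curves of class $(1,0)$ and $(0,1)$ are called \textit{vertical} and \textit{horizontal lines}. We write $R_D=H^0(S,\oO(D))$ and
\begin{align*}
L=(a,b),\quad M=L-K_S=(a+2,b+2),\quad n=\lfloor b/2\rfloor+1.
\end{align*}
For $D=(\alpha,\beta)$, we set
\begin{align}\label{eq:Q}
Q(D):=D\cdot(M-D)=\frac{M^2}{4}-\frac{(a+2-2\alpha)(b+2-2\beta)}{2}.
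\end{align}
This is non-decreasing in $D$ in the range $2D\le M$. The length of a finite scheme $Z$ is denoted by $|Z|$. For $Z\subset S$, we let $\lambda_V(Z)$ and $\lambda_H(Z)$ be the largest lengths of the intersections of $Z$ with a vertical line and with a horizontal line, respectively.

\section{Finite subschemes of $\PP^1\times\PP^1$}\label{sec:finite}

\subsection{Representations of tensors}
We regard a tensor as an element $F\in R_L^*$. Tensors of rank one are the evaluations at points of $S$. For $f\in R_D$, we define $fF\in R_{L-D}^*$ by $(fF)(f')=F(ff')$. For a subscheme $Y\subset S$, let $\langle Y\rangle\subset R_L^*$ be the annihilator of $H^0(I_Y(L))$. If $Y$ is a curve with equation $f$, then $F\in\langle Y\rangle$ means $fF=0$. If $Y$ is reduced, every element of $\langle Y\rangle$ has rank at most $\dim\langle Y\rangle$.

\begin{defi}
A functional $\varphi\in H^0(L|_Z)^*$ on a finite scheme $Z$ is \emph{non-degenerate} if it does not factor through a proper subscheme. If moreover $\varphi$ induces $F$, we call $(Z,\varphi)$ a \emph{representation} of $F$.
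\end{defi}

We use the same terms for other line bundles, and on curves. Any functional on a finite scheme is non-degenerate on a unique subscheme. A non-degenerate functional generates the dualizing module, so $Z$ is Gorenstein. For a curve $C$ with equation $c$, let $Z:C$ be the residual scheme, with ideal $I_Z:I_C$. We have $|Z|=|Z\cap C|+|Z:C|$. If $(Z,\varphi)$ represents $F$, then $(Z:C,c\varphi)$ represents $cF$.

By Sylvester's theorem (cf.~\cite{CS}), a binary form of degree $e\ge1$ has rank at most $e$. For $e\ge3$, the forms of rank $e$ lie on the tangent developable of the rational normal curve. A curve of class $(1,1)$ is smooth rational or a union of two lines, so the first statement gives
\begin{align}\label{eq:conic}
\rk F\le a+b\quad\text{if $F\in\langle C\rangle$ for a curve $C$ of class $(1,1)$}.
\end{align}

\subsection{Curves through finite schemes}

\begin{lem}\label{lem:bertini}
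Let $Z\subset S$ be a finite Gorenstein scheme such that $I_Z(D)$ is globally generated and $|Z|<D^2$. Then a general member of $|I_Z(D)|$ is integral, and $Z$ is a Cartier divisor on it.
\end{lem}
\begin{proof}
A Gorenstein scheme of codimension two is a local complete intersection. Hence two general sections generate $I_Z(D)$ near $Z$, which gives the second claim. They have $D^2-|Z|>0$ common zeros outside $Z$. So the linear system is not composed with a pencil, and Bertini's theorem applies.
\end{proof}

\begin{lem}\label{lem:stair}
Let $Z\subset S$ be finite and non-empty, and put $\alpha=\lambda_H(Z)$. There is $\beta\ge1$ such that $I_Z(\alpha,\beta)$ is globally generated and
\begin{align*}
\alpha+\beta-1\le|Z|\le\alpha\beta.
\end{align*}
\end{lem}
\begin{proof}
Take affine coordinates $x,u$ on the two factors such that $Z\subset\CC^2$. By Nakayama's lemma, $1,x,\dots,x^{\alpha-1}$ generate $\oO_Z$ as a $\CC[u]$-module, and fewer elements do not suffice. So for the lexicographic order with $x>u$, the standard monomials form a Young diagram whose first row has length $\alpha$. Let $\beta$ be the length of its first column. The inequalities follow, and $H^1(I_Z(\alpha-1,\beta-1))=0$. We also have $H^2(I_Z(\alpha-2,\beta-2))=0$. Thus $I_Z(\alpha,\beta)$ is $0$-regular with respect to $\oO(1,1)$, hence globally generated.
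\end{proof}

\subsection{Bogomolov instability}
The following is a version of Reider's argument~\cite{Rei}. For a finite scheme $X$, let $X_{\rm nr}$ be the union of its non-reduced connected components.

\begin{lem}\label{lem:reider}
Let $D\ge0$ and $N=D+(2,2)$. Let $(X,\psi)$ be a representation of $0\in R_D^*$ with $0<4|X|<N^2$. Then there is a curve $Y\supset X$ such that $N-2Y$ is ample and
\begin{align*}
Y\cdot(N-Y)\le|X|.
\end{align*}
If a line $C$ is a multiple component of $Y$, then $C\cdot(N-Y)\le|X_{\rm nr}\cap C|$.
\end{lem}
\begin{proof}
The functional $\psi$ is an element of $H^1(I_X(D))^*=\Ext^1(I_X(N),\oO)$. Since it is non-degenerate, the corresponding extension is a rank two bundle $E$ with a section $s$ whose zero scheme is $X$. We have $c_1(E)^2>4c_2(E)$. By Bogomolov's theorem~\cite{Bog}, there is an exact sequence
\begin{align*}
0\to\oO(A)\stackrel{\tau}{\to}E\to I_W(N-A)\to0,
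\end{align*}
where $W$ is finite and $2A-N$ lies in the interior of the positive cone. On $S$ this means that $2A-N$ is ample. In particular $A$ is ample, so $\tau$ does not factor through $s$. Thus $\tau\wedge s$ defines a curve $Y\supset X$ of class $N-A$, and $|X|=c_2(E)=Y\cdot(N-Y)+|W|$.

Suppose that $2C\le Y$. The restrictions of $s$ and $\tau$ to $C$ are non-zero and factor through the same sub line bundle of $E|_C$. Computing its degree in two ways, we obtain
\begin{align*}
|X\cap C|=C\cdot(N-Y)+|W\cap C|.
\end{align*}
At a reduced point of $X$ on $C$, the components of $s$ are local coordinates and $\tau\wedge s$ vanishes to order at least two. Hence this point belongs to $W$, and the last claim follows.
\end{proof}

\begin{lem}\label{lem:generate}
Let $Z\subset S$ be finite, and let $D=(\alpha,\beta)$ satisfy
\begin{align*}
\alpha\ge\max\{\lambda_H(Z),2\},\quad\beta\ge\max\{\lambda_V(Z),2\},\quad
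|Z|<\alpha+\beta+\max\{\alpha,\beta\}.
\end{align*}
If $I_Z(D)$ is not globally generated, there is an integral curve $C$ of class $(c,1)$ or $(1,c)$, with $c\ge1$, such that $|Z\cap C|\ge\alpha+\beta+2c-1$.
\end{lem}
\begin{proof}
There is a scheme $Z^+\supset Z$ of length $|Z|+1$ on which all the sections of $I_Z(D)$ vanish. So some non-empty $X\subset Z^+$ carries a representation of $0\in R_D^*$. Put $N=D+(2,2)$. If for instance $\alpha\ge\beta$, then
\begin{align*}
N^2/2-2|X|\ge(\alpha+2)(\beta+2)-2(2\alpha+\beta)=\alpha(\beta-2)+4>0.
\end{align*}
Let $Y$ be the curve given by Lemma~\ref{lem:reider}, of class $(c_1,c_2)$. If $c_1,c_2\ge2$, then $Y\cdot(N-Y)\ge(2,2)\cdot D>|X|$ by the same monotonicity as in (\ref{eq:Q}). So $\min\{c_1,c_2\}\le1$, and
\begin{align*}
|Z\cap Y|\ge|X|-1\ge Y\cdot D+2(c_1+c_2-c_1c_2)-1>Y\cdot D.
\end{align*}
The function $Y\mapsto|Z\cap Y|$ is subadditive. Hence some integral component $C$ of $Y$ satisfies $|Z\cap C|>C\cdot D$. By assumption $C$ is not a line. So it has class $(c,1)$ or $(1,c)$ with $c\ge1$, and $C\cdot D\ge\alpha+\beta+2(c-1)$.
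\end{proof}

\subsection{The lower bound}
In affine coordinates $x,u$, the monomial in Theorem~\ref{thm:intro} is, up to a scalar, the functional $F_0$ which extracts the coefficient of $xu^{n-1}$.

\begin{prop}\label{prop:lower}
For $a,b\ge2$, we have $\rk F_0\ge\rho(a,b)$.
\end{prop}
\begin{proof}
The tensor $F_0$ is represented on the scheme $Z_0$ with ideal $(x^2,u^n)$, and $\rho(a,b)=Q(2,n)-2n$. Suppose that $\rk F_0<\rho(a,b)$. Subtracting a minimal decomposition from this representation, we obtain a representation $(X,\psi)$ of zero with
\begin{align*}
X_{\rm nr}=Z_0,\qquad|X|<Q(2,n)\le M^2/4.
\end{align*}
Let $Y$ be the curve given by Lemma~\ref{lem:reider}, of class $(\alpha,\beta)$. Its equation lies in $(x^2,u^n)$. If $\alpha<2$, it is divisible by $u^n$, and the last claim of the lemma gives $a+2-\alpha\le2$. If $\beta<n$, it is divisible by $x^2$, and we get $b+2-\beta\le n$. Both are impossible. Hence $Y\ge(2,n)$ and $|X|\ge Q(Y)\ge Q(2,n)$, which is a contradiction.
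\end{proof}

\section{Ranks with respect to integral curves}\label{sec:curve}
In this section, $\Gamma$ is an integral projective curve of arithmetic genus $g$ on a smooth surface, and $L$ is a line bundle of degree $e$ on $\Gamma$. We assume that
\begin{align*}
d:=e-2g+2\ge0.
\end{align*}
For $F\in H^0(L)^*$, let $\rk_\Gamma F$ be the least number of points of $\Gamma$ whose evaluations span $F$.

\subsection{Rank two extensions}
By Serre duality, $F$ is the class of an extension
\begin{align*}
0\to\omega_\Gamma\otimes L^{-1}\to\eE\to\oO_\Gamma\to0,\qquad\deg\eE=-d.
\end{align*}
For a finite scheme $Z\subset\Gamma$, we have $\Ext^1(\oO_Z,\omega_\Gamma\otimes L^{-1})=H^0(L|_Z)^*$. So a functional $\varphi$ on $Z$ which induces $F$ gives a lift of $I_{Z/\Gamma}$ to $\eE$, and conversely. The quotient of $\eE$ by this lift is torsion free if and only if $\varphi$ is non-degenerate. Thus every representation of $F$ gives a saturated rank one subsheaf $\sS\subset\eE$ of degree $-|Z|$, and every such subsheaf other than $\omega_\Gamma\otimes L^{-1}$ arises in this way. As $\Gamma$ is Gorenstein, the wedge product gives
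\begin{align}\label{eq:dual}
\eE/\sS\cong\mathcal{H}om(\sS,\omega_\Gamma\otimes L^{-1}).
\end{align}
In particular $\sS$ is a sub line bundle if $Z$ is a Cartier divisor.

We will use three standard facts. Let $\gG$ be a torsion free sheaf on $\Gamma$.
\begin{enumerate}
\item[(A)] If $\gG$ has rank one and $-2\le\deg\gG\le2g$, then $h^0(\gG)\le\frac12\deg\gG+1$.
\item[(B)] Consider the scheme of pairs $(N,[s])$ with $N\in\Pic^r\Gamma$ and $0\ne s\in H^0(\gG\otimes N)$. Each of its irreducible components has dimension at least $g-1+\chi(\gG\otimes N)$.
\item[(C)] Let $N$ be a general point of a subvariety $W\subset\Pic^r\Gamma$. Then the image of
\begin{align*}
H^0(\gG\otimes N)\otimes\Hom(\gG\otimes N,\omega_\Gamma)\to H^0(\omega_\Gamma)
\end{align*}
has dimension at most $g-\dim W$.
\end{enumerate}
Fact (A) is Riemann-Roch together with Clifford's theorem for integral curves~\cite[Appendix]{EKS}. Fact (B) holds because the cohomology of $\gG\otimes N$ is computed, locally on $\Pic^r\Gamma$, by a map of vector bundles. For (C), note that $h^0(\gG\otimes N)$ is constant on $W$ near $N$. So the cup product of any section with any element of $T_NW\subset H^1(\oO_\Gamma)$ vanishes, and the above image is orthogonal to $T_NW$.

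\subsection{Sub line bundles}

\begin{lem}\label{lem:gap}
Let $r\ge e/2+1$ be an integer, and suppose that $\rk_\Gamma F>r$. Then $\eE$ has no sub line bundle of degree $-z$ with $d/2-1<z\le r$.
\end{lem}
\begin{proof}
Suppose otherwise, and take the largest such $z$. Let $B$ be the open subscheme of the Quot scheme which parametrizes sub line bundles $\sS$ of degree $-z$. Its tangent and obstruction spaces at $\sS$ are $H^0(G)$ and $H^1(G)$, where
\begin{align*}
G=\mathcal{H}om(\sS,\eE/\sS),\qquad\deg G=2z-d\ge-1.
\end{align*}

We claim that $B$ has a smooth point at which $G$ is globally generated. This is clear if $\deg G\ge2g$, so assume $\deg G<2g$. A point of $B$ and an effective divisor of degree $r-z$ in the smooth locus of $\Gamma$ give a pair $(N,[s])$ as in (B), with $\gG=\eE$. For any nearby pair, the section does not vanish at the singular points, and its zero divisor has degree at most $r-z$. This degree equals $r-z$ by the maximality of $z$. Since $\chi(\eE\otimes N)=2r-e$, fact (B) gives
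\begin{align*}
\dim B\ge g-1+2r-e-(r-z)\ge\tfrac12\deg G+1.
\end{align*}
By (A), equality holds, and $B$ is smooth along a component of this dimension. Applying (A) to $\mathfrak{m}_xG$ for $x\in\Gamma$, we see that $G$ is globally generated there. This proves the claim.

Shrink $B$ to an irreducible open set of such points. Let $\mathcal{Z}\subset\Gamma\times B$ be the zero scheme of the universal map $\sS\to\eE\to\oO_\Gamma$. If this map vanishes at $x$, then a section of $G$ which is non-zero at $x$ changes its value at $x$ to first order. Hence the fibers of $\mathcal{Z}\to\Gamma$ are smooth divisors in $B$, possibly empty. It follows that a general fiber of $\mathcal{Z}\to B$ is finite and avoids the singular points of $\Gamma$. It is reduced by generic smoothness. So $F$ has a representation on $z$ distinct points, which contradicts $\rk_\Gamma F>r$.
\end{proof}

\subsection{High rank and instability}

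\begin{thm}\label{thm:curve}
Let $r\ge e/2+1$ be an integer, and suppose that $\rk_\Gamma F>r$. Then $F$ has a representation $(Z,\varphi)$ with $|Z|\le d/2-1$, such that the corresponding subsheaf $\sS\subset\eE$ satisfies the following:
\begin{enumerate}
\item[(i)] Any sub line bundle of $\eE$ of degree at least $-r$ equals $\sS$.
\item[(ii)] Any invertible subsheaf of $\qQ:=\eE/\sS$ has degree less than $-r$.
\end{enumerate}
\end{thm}
\begin{proof}
We first find a saturated rank one subsheaf $\sS$ of degree $-z$ with $z\le d/2-1$. Let $U\subset\Pic^r\Gamma$ be the open set on which $h^0(\eE\otimes N)$ is minimal. This minimum is at least $2r-e\ge2$.

Suppose that for general $N$, the sections of $\eE\otimes N$ generate a subsheaf of rank two. For a singular point $x\in\Gamma$, let $\eE'$ be the kernel of $\eE\to\oO_\Gamma\to\CC_x$. By (C), any map $\eE'\otimes N\to\omega_\Gamma$ kills all the global sections. If all the sections of $\eE\otimes N$ lay in $\eE'\otimes N$, then $H^1(\eE'\otimes N)\ne0$, so there would be a non-zero such map. This is impossible, as the sections have rank two. Hence a general section of $\eE\otimes N$ is non-zero at every singular point. It spans a sub line bundle $\sS$ of degree at least $-r$, and Lemma~\ref{lem:gap} gives $z\le d/2-1$.

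Otherwise, for each $N\in U$ all the sections lie in $\sS_N\otimes N$ for a saturated rank one subsheaf $\sS_N\subset\eE$. For general $x,x'\in\Gamma$, we have $N(x'-x)\in U$ and $H^0(\eE\otimes N(-x))\ne0$. Therefore $\sS_{N(x'-x)}=\sS_N$. Repeating this $g$ times, we see that $\sS_N$ is a fixed subsheaf $\sS$ for a dense set of $N$. For general $N$ we then have $h^0(\sS\otimes N)\ge2r-e$, and $H^1(\sS\otimes N)=0$ by (C). Thus $r-z+1-g\ge2r-e$, which again gives $z\le d/2-1$.

Since $z<d$, the sheaf $\sS$ is not $\omega_\Gamma\otimes L^{-1}$, so it comes from a representation. The degrees of two distinct saturated rank one subsheaves add up to at most $-d$. Hence (i) follows from Lemma~\ref{lem:gap}.

Suppose that (ii) fails. Let $\tau\colon N_0^{-1}\to\qQ$ be an invertible subsheaf of maximal degree, so that $\deg N_0\le r$. Maximality implies $h^0(\qQ\otimes N_0)=1$. It also implies that $\tau$ does not land in $\mathfrak{m}_x\qQ$ for any $x$. Indeed, otherwise a general element of the stalk $\qQ_x$ would have smaller valuation than $\tau$ on every branch at $x$, and would generate a submodule of smaller colength.

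Add general points to $N_0$ to obtain $N_1\in\Pic^r\Gamma$. Then either $h^0(\qQ\otimes N_1)=1$ or $h^1(\qQ\otimes N_1)=0$. In the scheme of pairs in (B) for $\gG=\qQ$, take an irreducible component through $(N_1,[\tau])$. Let $(N,[\tau'])$ be a general point of this component, and $W\subset\Pic^r\Gamma$ the closure of its image. We have
\begin{align*}
\chi(\sS\otimes N)=r-z+1-g\ge2,\qquad\chi(\sS\otimes N)+\chi(\qQ\otimes N)=2r-e\ge2.
\end{align*}
The projection to $\Pic^r\Gamma$ is quasi-finite or smooth at $(N_1,[\tau])$, so
\begin{align*}
g-\dim W\le\max\{0,\,1-\chi(\qQ\otimes N)\}<\chi(\sS\otimes N).
\end{align*}
A non-zero map $\sS\otimes N\to\omega_\Gamma$ is injective on sections. Hence (C) shows that $H^1(\sS\otimes N)=0$, and $\tau'$ lifts to a section of $\eE\otimes N$. This lift vanishes nowhere, since $\tau'$ is non-zero in every fiber of $\qQ\otimes N$. It gives a sub line bundle of degree $-r$ different from $\sS$, contrary to (i).
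\end{proof}

\begin{cor}\label{cor:cartier}
Suppose that $F$ has a representation on a Cartier divisor of degree $z$. Then $\rk_\Gamma F\le r$ for every integer $r\ge\max\{e/2+1,\,z,\,d-z\}$.
\end{cor}
\begin{proof}
Otherwise the corresponding sub line bundle equals $\sS$ by Theorem~\ref{thm:curve}~(i). Its quotient is invertible of degree $z-d\ge-r$, contrary to (ii).
\end{proof}

For a curve of class $D$ on $S$, we have $e=L\cdot D$ and $d=Q(D)$. So Lemma~\ref{lem:bertini} gives the following:

\begin{cor}\label{cor:surface}
Let $(Z,\varphi)$ be a representation of $F\in R_L^*$. Suppose that $I_Z(D)$ is globally generated, $D\le M$ and $|Z|<D^2$. Then $\rk F\le r$ for every integer
\begin{align*}
r\ge\max\{L\cdot D/2+1,\,|Z|,\,Q(D)-|Z|\}.
\end{align*}
\end{cor}

\section{Apolar curves of middle bidegree}\label{sec:apolar}
We return to $S$, and assume $a,b\ge2$. We fix $F\in R_L^*$ and set
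\begin{align*}
J_D:=\{f\in R_D: fF=0\},\qquad T:=\max\{\rho(a,b),\rho(b,a)\}.
\end{align*}

\subsection{Fixed components}
The filtration in the following proof is of the kind used by Harima-Watanabe~\cite{HW}.

\begin{lem}\label{lem:fixed}
Suppose that $2D\ge L$, and let $C$ be an integral curve with $(2D-L)\cdot C>0$. Then some element of $J_D$ does not vanish on $C$.
\end{lem}
\begin{proof}
Let $c$ be an equation of $C$. For a class $E$ and $k\ge0$, let $A_k(E)\subset H^0(\oO_C(E))$ be the image of $\{f\in R_E:c^kfF=0\}$. Suppose that $A_0(D)=0$. For degree reasons $A_k(D)\ne0$ when $k$ is large. Take the least such $k$, and put $E=L-(k-1)C-D$. Consider the pairing
\begin{align*}
R_D\times R_E\to\CC,\qquad(f,f')\mapsto F(c^{k-1}ff').
\end{align*}
The spaces $A_k(D)$ and $A_k(E)$ are the images of $(cR_{E-C})^\perp$ and $(cR_{D-C})^\perp$. So we get an induced pairing between them. If $f$ is orthogonal to $(cR_{D-C})^\perp$, then $f\in cR_{D-C}+R_E^\perp$, and hence $f|_C\in A_{k-1}(D)=0$. Therefore
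\begin{align*}
0<\dim A_k(D)\le\dim A_k(E).
\end{align*}
On the other hand, $D-E=2D-L+(k-1)C$ is globally generated and has positive degree on $C$. Take $h,h'\in R_{D-E}$ whose ratio is non-constant on $C$. Both $hA_k(E)$ and $h'A_k(E)$ are contained in $A_k(D)$, so they coincide. This is impossible, since multiplication by a non-constant rational function preserves no non-zero finite dimensional space of rational sections.
\end{proof}

\begin{prop}\label{prop:integral}
After exchanging the two factors of $S$ if necessary, either $a$ is odd or both $a,b$ are even, and $F\in\langle\Gamma\rangle$ for an integral curve $\Gamma$ of class
\begin{align*}
D_0:=(\lceil a/2\rceil,n).
\end{align*}
\end{prop}
\begin{proof}
We first arrange that $J_{D_0}$ has no fixed component. If one of $a,b$ is odd, we may assume that $a$ is odd. Then $2D_0-L$ is ample, and Lemma~\ref{lem:fixed} applies to every curve.

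Let $L=(2\alpha,2\beta)$. We show that one of $J_{(\alpha,\beta+1)}$, $J_{(\alpha+1,\beta)}$ has no fixed component. Otherwise, by Lemma~\ref{lem:fixed}, the first has a fixed horizontal line $\{u=0\}$ and the second has a fixed vertical line $\{x=0\}$. By the same lemma, there is an element $xf\in J_{(\alpha+1,\beta)}$ which is non-zero at some point $p$ with $u(p)=0$. Evaluation at $p$ kills $J_{(\alpha,\beta+1)}$. So on $R_{(\alpha,\beta+1)}$ it equals $hF$ for some $h\in R_{(\alpha,\beta-1)}$. Then $uh\in J_{(\alpha,\beta)}$ and $uhR_{(1,0)}\subset J_{(\alpha+1,\beta)}$, so $h=xh'$. For $u'\in R_{(0,1)}$ with $u'(p)\ne0$, we obtain the contradiction
\begin{align*}
0\ne(fu')(p)=F(hfu')=(xfF)(h'u')=0.
\end{align*}

Now put $\alpha=\lceil a/2\rceil$. If a general member of $J_{D_0}$ were not integral, then by Bertini's theorem $J_{D_0}$ would consist of forms of some degree $k$ in a pencil. Here $k\le\alpha$, so $\dim J_{D_0}\le\alpha+1$. But
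\begin{align*}
\dim J_{D_0}\ge\dim R_{D_0}-\dim R_{L-D_0},
\end{align*}
and the right hand side is $2\alpha+2$ for even $a$, and at least $\alpha+n+1$ for odd $a$.
\end{proof}

\subsection{The destabilizing scheme}
From now on the factors are ordered as in Proposition~\ref{prop:integral}. We have
\begin{align}\label{eq:half}
L\cdot D_0/2+1\le T.
\end{align}
Indeed, if $a,b$ are even then the left hand side is $ab/2+a/2+1\le\rho(a,b)$. If $a$ is odd, it equals the average of $\rho(a,b)$ and $\rho(b,a)$ for even $b$, and is one less than this average for odd $b$.

\begin{prop}\label{prop:small}
Suppose that $\rk F>T$. Then $F$ has a representation $(Z,\varphi)$ with the following properties:
\begin{enumerate}
\item[(i)] $\lambda_H(Z)\le\lceil a/2\rceil$ and $\lambda_V(Z)\le n$.
\item[(ii)] If $D\le D_0$, $|Z|<D^2$ and $I_Z(D)$ is globally generated, then $Q(D)-|Z|>T$.
\item[(iii)] $|Z|\le M^2/4-T-1$.
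\item[(iv)] $Z$ lies on no curve of class $(1,1)$.
\end{enumerate}
Moreover $a,b\ge3$.
\end{prop}
\begin{proof}
Regard $F$ as a functional on $H^0(L|_\Gamma)$, and apply Theorem~\ref{thm:curve} with $r=T$. We obtain a representation with $Z\subset\Gamma$ and $|Z|\le L\cdot D_0/2$. In particular $|Z|<T$ and $|Z|<D_0^2$. So (ii) follows from Corollary~\ref{cor:surface} and (\ref{eq:half}).

Let $H$ be a horizontal line. By (\ref{eq:dual}), the space $H^1(\sS(D_0-H))$ is dual to $H^0(\qQ(L-D_0+H))$. Since
\begin{align*}
(L-D_0+H)\cdot D_0\le(\lfloor a/2\rfloor,n)\cdot(\lceil a/2\rceil,n)=an\le T,
\end{align*}
it vanishes by Theorem~\ref{thm:curve}~(ii). Hence the sections of $\sS(D_0)$ surject onto its restriction to the finite scheme $\Gamma\cap H$, for every $H$. So $\sS(D_0)$ is globally generated. By the sequence
\begin{align*}
0\to\oO_S\to I_Z(D_0)\to\sS(D_0)\to0,
\end{align*}
so is $I_Z(D_0)$. This gives (i), and (iii) follows from (ii) for $D=D_0$.

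We have $T\ge2\max\{a,b\}$, so (iv) follows from (\ref{eq:conic}). In particular $|Z|\ge4$. If $\min\{a,b\}=2$, then (iii) gives $|Z|\le3$. Hence $a,b\ge3$.
\end{proof}

\section{The upper bound}\label{sec:upper}
In this section, we show that a scheme as in Proposition~\ref{prop:small} cannot exist. Until Subsection~\ref{subsec:main}, we assume $a,b\ge3$.

\subsection{Splitting off two lines}
We set
\begin{align*}
\Phi(\alpha,\beta):=(\alpha+1)b+(\beta+1)a-2\alpha\beta-1.
\end{align*}

\begin{lem}\label{lem:split}
Let $(Z,\varphi)$ be a representation of $F$. Let $V$ be a vertical line and $H$ a horizontal line such that $Z'=Z:(V+H)$ is non-empty. Let $(\alpha,\beta)$ be the class given by Lemma~\ref{lem:stair} for $Z'$. If $a>2\alpha$ and $b>2\beta$, then $\rk F\le\Phi(\alpha,\beta)$.
\end{lem}
\begin{proof}
Let $x,u$ be equations of $V,H$, and put $o=V\cap H$. Take a general $\Psi\in|I_{Z'}(\alpha,\beta)|$. By Lemma~\ref{lem:bertini}, it is integral and $Z'$ is a Cartier divisor on it. It passes through $o$ only if $o\in Z'$. Consider the Cartier divisor
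\begin{align*}
Z_1=Z'+(V+H)|_\Psi.
\end{align*}
Multiplication by $xu$ embeds $\oO_{Z'}(L-V-H)$ into $\oO_{Z_1}(L)$. Let $\varphi_1$ be any extension of the functional $xu\varphi$ to $\oO_{Z_1}(L)$, and $F_1$ the induced tensor. The embedding identifies the socles at the points of $Z'$, so $\varphi_1$ is non-degenerate at these points. A general $\varphi_1$ is non-degenerate everywhere. Since $xu(F-F_1)=0$, we can write
\begin{align*}
F=F_1+G_V+G_H,\qquad G_V\in\langle V\rangle,\ G_H\in\langle H\rangle.
\end{align*}
The triples $(\varphi_1,G_V,G_H)$ form an affine space. We regard $G_V$ and $G_H$ as binary forms of degrees $b$ and $a$.

We claim that there is a triple with $\varphi_1$ non-degenerate and $\rk G_V+\rk G_H\le a+b-2$. A general triple will do, unless it has $\rk G_V=b$ or $\rk G_H=a$. By symmetry, suppose that the former holds. As the triple varies, $uG_V=uF-uF_1$ changes by arbitrary functionals on $V\cap\Psi$. Moreover, any multiple of the evaluation at $o$ can be moved from $G_H$ to $G_V$. So the forms $G_V$ fill an affine space of dimension at least $\beta+1$, whose linear span lies in the cone over the tangent developable.

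The only positive dimensional linear subspaces of the tangent developable are the tangent lines. Hence $\beta=1$, and the forms $G_V$ fill the two dimensional vector space over the tangent line at $o$. This space contains the evaluation at the point $V\cap\Psi$. So that point is $o$, and $o\in Z'$. Now choose a triple with $G_V=0$, and move a general functional on $(H\cap\Psi)\setminus\{o\}$ from $G_H$ to $\varphi_1$. Then $\varphi_1$ is non-degenerate and $\rk G_V+\rk G_H\le a$. This proves the claim.

Put $e=L\cdot\Psi=\alpha b+\beta a$ and $r=e-2\alpha\beta+1$. By assumption $e\ge4\alpha\beta+\alpha+\beta$, and by Lemma~\ref{lem:stair}
\begin{align*}
Q(\Psi)-r=2\alpha+2\beta-1\le|Z_1|\le\alpha\beta+\alpha+\beta\le r,\qquad e/2+1\le r.
\end{align*}
Corollary~\ref{cor:cartier} gives $\rk F_1\le r$. Hence $\rk F\le r+a+b-2=\Phi(\alpha,\beta)$.
\end{proof}

\subsection{Lowering the bidegree}

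\begin{prop}\label{prop:descent}
In the situation of Proposition~\ref{prop:small}, we have $\lambda_V(Z)>\lceil b/2\rceil$.
\end{prop}
\begin{proof}
Suppose that $\lambda_V(Z)\le\lceil b/2\rceil$. We put $m=\min\{a,b\}$, $\mu=\max\{a,b\}$ and
\begin{align*}
\varepsilon=ab+a+b+3-2T,\qquad k=\begin{cases}(m-1)/2,&m\text{ odd},\\1,&m\text{ even}.\end{cases}
\end{align*}
Since $T\ge\rho(\mu,m)$, we have $\varepsilon\le m-1$. If $m$ is even, we even have $\varepsilon\le3-(\mu-m)$. For $D=(\alpha,\beta)\le(\lceil a/2\rceil,\lceil b/2\rceil)$, put
\begin{align*}
p=a+1-2\alpha\ge0,\quad q=b+1-2\beta\ge0,\quad w=|Z|+1-\alpha-\beta.
\end{align*}
We call $D$ \textit{good} if $Q(D)-|Z|\le T$. By (\ref{eq:Q}), this is equivalent to $pq+2w\ge\varepsilon$. We claim that
\begin{align}\label{eq:bad}
w\le k-1\quad\text{and}\quad w\le\max\{\alpha,\beta\}-2\qquad\text{if $D$ is not good}.
\end{align}
The first inequality is clear for odd $m$. For even $m$, it holds because either $\varepsilon\le2$, or $a=b$, $\varepsilon\le3$ and $pq\ge1$. If the second one failed, we would have $pq+2w\ge q+2\beta-2=b-1$ for $p\ge1$, and $2w\ge2\alpha-2=a-1$ for $p=0$. So $D$ would be good.

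Choose a sequence of classes from $(\lceil a/2\rceil,\lceil b/2\rceil)$ to
\begin{align}\label{eq:last}
(\max\{\lambda_H(Z),2\},\max\{\lambda_V(Z),2\}),
\end{align}
lowering one entry by one at each step. Each step raises $w$ by one. Let $\nu$ be the number of odd integers among $a,b$. For the first class, Proposition~\ref{prop:small}~(iii) gives
\begin{align}\label{eq:first}
w\le(\varepsilon+1-\nu)/2\le\max\{k,2\}\le\max\{\alpha,\beta\}.
\end{align}

\textit{Case 1: some class in the sequence is good.} Let $D=(\alpha,\beta)$ be the first good one. By (\ref{eq:first}), or by (\ref{eq:bad}) for the preceding class, we have $w\le\max\{k,2\}$ and $w\le\max\{\alpha,\beta\}$. In particular $|Z|<2\alpha\beta$. So $I_Z(D)$ is not globally generated, by Proposition~\ref{prop:small}~(ii). Lemma~\ref{lem:generate} gives an integral curve $C$ of class $(c,1)$ or $(1,c)$ with
\begin{align*}
|Z:C|\le w-2c.
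\end{align*}
By Proposition~\ref{prop:small}~(iv), we must have $w\ge3$. Hence $w\le k$ and $m$ is odd.

If $Z\subset C$, put $Y=C$. Otherwise put $Y=C+\Psi$, where $\Psi$ is a general curve through $Z:C$ of the class given by Lemma~\ref{lem:stair}. Then $Y$ is reduced and contains $Z$. Its class $(c_1,c_2)\ge(1,1)$ satisfies $c_1+c_2\le c+|Z:C|+2\le k+1$. Therefore
\begin{align*}
\rk F\le\dim\langle Y\rangle&=c_1(b+1)+c_2(a+1)-c_1c_2\\
&\le(c_1+c_2)\mu+1\le(k+1)\mu+1<T,
\end{align*}
which is a contradiction.

\textit{Case 2: no class in the sequence is good.} Let $D=(\alpha,\beta)$ be the class (\ref{eq:last}), so that $w\le k-1$. If $\lambda_V(Z)=\lambda_H(Z)=1$, then $w=|Z|-3\ge1$, so $m\ge5$. But then $pq\ge(m-3)^2\ge\varepsilon$, and $D$ is good. So one of $\lambda_V(Z)$, $\lambda_H(Z)$ is at least two.

Suppose that $\lambda_V(Z)\ge2$, the other case being symmetric. Take a vertical line $V$ with $|Z\cap V|=\beta$. The scheme $Z:V$ is non-empty, and $\lambda_H(Z:V)\ge\lambda_H(Z)-1$. Hence it meets some horizontal line $H$ in length at least $\alpha-1$, and
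\begin{align*}
1\le|Z:(V+H)|\le w\le k-1.
\end{align*}
Thus $m$ is odd. The class $(\alpha',\beta')$ given by Lemma~\ref{lem:stair} for $Z:(V+H)$ satisfies $s:=\alpha'+\beta'\le k$. By Lemma~\ref{lem:split},
\begin{align*}
\rk F\le\Phi(\alpha',\beta')&\le2m+s\mu-2(s-1)-1\\
&\le k(\mu-2)+2m+1=\rho(\mu,m)-(\mu-m)\le T.
\end{align*}
This is again a contradiction.
\end{proof}

\subsection{The remaining case}

\begin{prop}\label{prop:long}
In the situation of Proposition~\ref{prop:small}, we have $\lambda_V(Z)\le\lceil b/2\rceil$.
\end{prop}
\begin{proof}
Suppose otherwise. Then $b=2n-2$ with $n\ge3$, and $|Z\cap V|=n$ for some vertical line $V$. Put $Z'=Z:V$ and $\ell=|Z'|$. We have $M^2/4=n(a+2)$ and
\begin{align}\label{eq:twoT}
T\ge an,\qquad T\ge\rho(b,a)\ge an+n-a+1.
\end{align}
So Proposition~\ref{prop:small}~(iii) gives $\ell+1\le\min\{n,a-1\}$.

Take a horizontal line $H$ with $|Z'\cap H|=t:=\lambda_H(Z')$. The scheme $Z':H$ is non-empty by Proposition~\ref{prop:small}~(iv). Let $(\alpha,\beta)$ be the class given by Lemma~\ref{lem:stair} for it. Then $\alpha\le t$ and $\alpha+\beta\le\ell-t+1$, so $2\alpha+\beta\le\ell+1$. Hence the integers
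\begin{align*}
\xi=n-2\alpha-\beta,\qquad\eta=a-1-2\alpha-\beta
\end{align*}
are non-negative, and Lemma~\ref{lem:split} gives $T<\Phi(\alpha,\beta)$. A direct calculation shows
\begin{align*}
an-\Phi(\alpha,\beta)=(2\alpha-3+\xi)(\beta-1)+(2\alpha-1+\xi)\eta-1.
\end{align*}
By (\ref{eq:twoT}) we have $T\ge an+\max\{0,\xi-\eta\}$. Therefore
\begin{align*}
0>T-\Phi(\alpha,\beta)\ge(2\alpha-3+\xi)(\beta-1)+\max\{\xi,\eta\}-1.
\end{align*}
This leaves two possibilities. The first is $\alpha\ge2$, $\beta=1$ and $\xi=\eta=0$. Then $a=2\alpha+2$ is even and $b=4\alpha$, so
\begin{align*}
T\ge\rho(b,a)=an+2\alpha-2>an+1=\Phi(\alpha,\beta),
\end{align*}
which is absurd. The second is $\alpha=1$ and $\xi=0$. In this case
\begin{align*}
\ell=n-1,\qquad t=1,\qquad a\ge n+1\ge4.
\end{align*}
We show that $\rk F\le an$ in each of the following three cases. This contradicts $\rk F>T$.

\textit{Case 1: $Z'$ lies on a vertical line $V'\ne V$.} Then $F\in\langle V\rangle+\langle V'\rangle$, so $\rk F\le2b<an$.

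\textit{Case 2: $Z'$ lies on no vertical line.} Let $\pi\colon S\to\PP^1$ be the second projection. Since $t=1$, it embeds $Z'$. So $I_{Z'}(1,0)$ is relatively generated, and its direct image is a rank two bundle of degree $-(n-1)$. This bundle has no sections, so both of its summands have degree at least $-(n-2)$. Hence $I_{Z'}(1,n-2)$ is globally generated. The class $(1,n-2)$ is primitive, so a general member $\Psi$ is integral by Bertini's theorem, and thus smooth and rational.

As in the proof of Lemma~\ref{lem:split}, we can write $F=F_1+G_V$, where $G_V\in\langle V\rangle$ and $F_1$ has a representation on the divisor $Z'+V|_\Psi$ of degree $2n-3$. Corollary~\ref{cor:cartier} gives $\rk F_1\le(n-2)a+3$. Hence $\rk F\le(n-2)a+3+b<an$.

\textit{Case 3: $Z'\subset V$.} Take an affine coordinate $x$ with $V=\{x=0\}$. Since $Z\subset2V$, there are functionals $G_0,G_1$ on binary forms of degree $b$ such that
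\begin{align*}
F(f)=G_0(f|_{x=0})+G_1(\partial_xf|_{x=0}).
\end{align*}
Let $h_0$ be the equation of $Z'$ in $V$, of degree $n-1$. The functional $G_1$ has a representation on $Z'$. So it defines a perfect pairing on the forms of degree $n-1$ modulo $h_0$.

Put $\kappa=G_0(h_0^2)$, and take a general point $p\in V$. Let $F'$ and $G_0'$ be obtained from $F$ and $G_0$ by subtracting $\kappa/h_0(p)^2$ times the evaluation at $p$. Then $G_0'(h_0^2)=0$, so there is a form $h_1$ of degree $n-1$ with
\begin{align}\label{eq:h1}
h_0G_0'+h_1G_1=0.
\end{align}
This says that $h=h_0+xh_1$ annihilates $F'$. So $F'$ is induced by a functional on the complete intersection $X=\{x^2=h=0\}$, of length $2n-2$. This functional is non-degenerate, because its product with $x$ is non-degenerate on $X:V=Z'$.

If $\kappa=0$, then $F=F'$. We apply Corollary~\ref{cor:surface} to $X$ with $D=(2,n-1)$ and $r=an$. As $Q(D)-|X|=(n-1)a+4\le an$ and $L\cdot D/2+1=(n-1)a/2+2n-1\le an$, we get $\rk F\le an$.

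Suppose that $\kappa\ne0$. Let $l$ be a linear factor of $h_0$, and $l'$ a linear form not proportional to $l$. By (\ref{eq:h1}),
\begin{align*}
G_1(h_1l'h_0/l)=-G_0(l'h_0^2/l)+\kappa\,l'(p)/l(p),
\end{align*}
which is non-zero for general $p$. So $l$ does not divide $h_1$. Hence $\{h=0\}$ is a smooth rational curve of class $(1,n-1)$ containing $X$. Corollary~\ref{cor:cartier} gives $\rk F'\le(n-1)a+2$, and so $\rk F\le(n-1)a+3<an$.
\end{proof}

\subsection{The maximal rank}\label{subsec:main}

\begin{thm}\label{thm:upper}
For $a,b\ge2$, every $F\in\Sym^a\CC^2\otimes\Sym^b\CC^2$ satisfies
\begin{align*}
\rk F\le\max\{\rho(a,b),\rho(b,a)\}.
\end{align*}
\end{thm}
\begin{proof}
Otherwise Proposition~\ref{prop:small} applies, and the conclusions of Propositions~\ref{prop:descent} and~\ref{prop:long} contradict each other.
\end{proof}

Together with Proposition~\ref{prop:lower}, applied to both orderings of the factors, this proves Theorem~\ref{thm:intro}.

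\begin{rmk}\label{rmk:scroll}
For $b=1$, choose a basis of $\Sym^a\CC^2$ consisting of powers. It writes any tensor as a sum of $a+1$ tensors of rank at most one. A general point of the tangential variety has rank $a+1$ by~\cite{BB2}. Hence $r_{\max}(a,1)=a+1$.
\end{rmk}

\begin{exam}
The first values of $r_{\max}(a,b)$ for $a\ge b$ are as follows:
\begin{align*}
\begin{array}{c|ccccccc}
b\backslash a&2&3&4&5&6&7&8\\\hline
2&4&6&8&10&12&14&16\\
3&&8&10&12&14&16&18\\
4&&&12&15&18&21&24\\
5&&&&17&20&23&26\\
6&&&&&24&28&32\\
7&&&&&&30&35
\end{array}
\end{align*}
All the entries equal $\rho(a,b)$ except the last one, where $\rho(8,7)=34$ and $\rho(7,8)=35$. So both terms in Theorem~\ref{thm:intro} are needed even when $a\ge b$.
\end{exam}

Finally, identify $S$ with the quadric $\{\sum z_i^2=0\}\subset\PP^3$. Then $R_{(d,d)}^*$ is the space of harmonic forms of degree $d$ in four variables. Tensors of rank one correspond to $d$-th powers of isotropic linear forms, i.e.~of linear forms whose coefficient vector lies on the quadric. We obtain the following:

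\begin{cor}\label{cor:harmonic}
Let $d\ge2$. Every complex harmonic form of degree $d$ in four variables is a sum of at most $\rho(d,d)$ $d$-th powers of isotropic linear forms. This number is $d(d+2)/2$ for even $d$ and $d(d+1)/2+2$ for odd $d$, and it cannot be lowered.
\end{cor}

\end{document}
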